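\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\hCC}{\widehat{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\lk}{\langle \boldsymbol{\lambda},\mathbf{k}\rangle}

\title[Poisson-Newton formula for arbitrary growth]{The Poisson-Newton formula for Dirichlet series of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

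\begin{abstract}
Mu\~noz and P\'erez Marco attached a Poisson-Newton formula to the zeros and poles of each meromorphic Dirichlet series of finite order. We remove the growth hypothesis by letting the pair of values $(0,\infty)$ vary. For every meromorphic Dirichlet series, the smoothly summed formula for the $\alpha$-points and $\beta$-points holds on the whole real line, with no correction at the origin, for all $\alpha,\beta$ outside a set of logarithmic capacity zero. Any set of capacity zero can consist of exceptional values. Moreover, for all pairs of values with at most one exception, the formula holds for every continuous test function for which it converges absolutely.
\end{abstract}

\maketitle

\section{Introduction}

Poisson summation, the Newton relations, the explicit formulas of number theory and the Selberg trace formula are instances of a single identity. Take a Dirichlet series and expand its logarithm,
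\begin{equation}\label{eqn:f}
f(s)=1+\sum_{n\geq1}a_ne^{-\lambda_ns},\qquad
-\log f(s)=\sum_{\bk\in\Lambda}b_\bk\,e^{-\lk s}\,.
\end{equation}
Here $\Lambda$ is the set of non-zero, finitely supported sequences $\bk=(k_n)$ of non-negative integers, $\lk=\sum\lambda_nk_n$, and $b_\bk$ is the term in $\prod a_n^{k_n}$, which has degree $\|\bk\|=\sum k_n$. V.~Mu\~noz and R.~P\'erez Marco \cite[Theorem 4.1]{MPM} proved that if $f$ extends to a meromorphic function of finite order on $\CC$, with divisor $\sum n_\rho\,\rho$, then the \emph{Poisson-Newton formula}
\begin{equation}\label{eqn:PN}
\sum_\rho n_\rho e^{\rho t}=\sum_{\bk\in\Lambda}\lk\,b_\bk\,\delta_{\lk}
\end{equation}
holds in the sense of distributions on $\RR_+^*=(0,\infty)$. It extends to $\RR$ once the left side is renormalized and a distribution supported at $0$ is added to the right side.

The hypothesis on the order cannot simply be deleted. For $f(s)=\exp(e^{-s})$ the left side of (\ref{eqn:PN}) is empty and the right side is $-\delta_1$. However, $0$ and $\infty$ are the two Picard exceptional values of this function. The purpose of this article is to show that the failure of the formula is always confined to exceptional values, however fast $f$ grows.

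Let $\alpha,\beta$ be points of the Riemann sphere $\hCC$ other than $1=f(+\infty)$. A M\"obius transformation that fixes $1$ and sends $(\alpha,\beta)$ to $(0,\infty)$ turns $f$ into another Dirichlet series, for which (\ref{eqn:PN}) reads
\begin{equation}\label{eqn:PNab}
\sum_{f(\rho)=\alpha}e^{\rho t}-\sum_{f(\rho)=\beta}e^{\rho t}
=\sum_{\bk\in\Lambda}\left(\frac1{(1-\alpha)^{\|\bk\|}}-\frac1{(1-\beta)^{\|\bk\|}}\right)\lk\,b_\bk\,\delta_{\lk}\,.
\end{equation}
Roots are repeated according to multiplicity, and $1/\infty=0$. We prove two theorems on (\ref{eqn:PNab}), both valid for \emph{every} Dirichlet series with a meromorphic extension to $\CC$.

For the first one, we sum the left side with weights $\chi(\rho/R)$, where $\chi$ is any radial $C^2$ cut-off function, and we let $R\to\infty$. Then \emph{formula (\ref{eqn:PNab}) holds for all $\alpha,\beta$ outside a set of logarithmic capacity zero} (Theorem \ref{thm:main}). With the exponentials restricted to $t\geq0$, it holds on all of $\RR$, with no renormalization and no term at the origin, and the test function need only be of bounded variation. The size of the exceptional set is best possible: the sums can diverge for all $\alpha$ in any prescribed set of capacity zero (Theorem \ref{thm:polar}). Some smoothing is also necessary. Riesz means of order $\kappa>1$ converge outside a set of values of Hausdorff dimension zero, whereas those of order $\kappa\leq1$ can diverge for every $\alpha$ and almost every $\beta$ (Proposition \ref{prop:riesz} and Theorem \ref{thm:riesz}).

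The second theorem is of Picard type and involves no summation method. \emph{For all pairs $\{\alpha,\beta\}$ with at most one exception, formula (\ref{eqn:PNab}) holds for every continuous test function for which its left side converges absolutely} (Theorem \ref{thm:picard}). The exceptional pair does not depend on the test function. It can exist only if the Nevanlinna characteristic of $f$ grows at least exponentially, so this result contains (\ref{eqn:PN}) for functions of finite order.

\medskip

The general formulas of this kind that we know of assume a growth condition. Finite order is assumed in \cite{MPM} and in its companions \cite{MPM-long,MPM-genus}, and the explicit formulas of Lapidus and van Frankenhuijsen \cite[Chapter 5]{LvF} require polynomial bounds along suitable contours. Sums over the $\alpha$-points of the Riemann zeta function are studied in \cite{SSS}. In the converse direction, J\'ez\'equel \cite{J1,J2} showed that trace formulas restrict the growth of dynamical determinants, and he constructed examples where they fail. Andersson \cite{An} showed that, without a growth condition, the divisor of an ordinary Dirichlet series in $\Re s<1$ can be prescribed essentially at will.

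Our methods come from value distribution theory. The averaging argument of Lemma \ref{lem:polar} is the one by which Ahlfors, Frostman and Nevanlinna showed that deficient values form a set of capacity zero \cite[Chapter X]{N}. For results on quasi-every value of a bounded Dirichlet series, see \cite{BKP}. Theorem \ref{thm:polar} is analogous to Hayman's theorem \cite{H} that every $F_\sigma$ set of capacity zero consists of Valiron deficient values of some entire function. Lemma \ref{lem:smt} is a weighted form of F.~Nevanlinna's proof of the second main theorem by means of the Poincar\'e metric \cite[Chapter IX]{N}. We apply it with subharmonic weights built from the test function itself.

\section{Newton-Cramer sums}\label{sec:sums}

By a \emph{meromorphic Dirichlet series} we mean a series $f$ as in (\ref{eqn:f}) that converges absolutely in some half plane and extends meromorphically to $\CC$. We assume that $a_1\neq0$, and that the sequence $0<\lambda_1<\lambda_2<\cdots$ is finite or tends to infinity. We write $s=x+iy$ and $\RR_+=[0,\infty)$. Integrals written without a differential are with respect to area.

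Let $\alpha,\beta\in\hCC\setminus\{1\}$. Put $f_\alpha=(f-\alpha)/(1-\alpha)$, $f_\infty=1$ and $g=f_\alpha/f_\beta$. Let $\nu_\alpha$ be the measure that counts the $\alpha$-points of $f$ with multiplicity. From now on $n_\rho$ refers to the divisor of $g$, so that $\nu_\alpha-\nu_\beta=\sum n_\rho\delta_\rho$.

Let $\mu=\mu_{\alpha,\beta}$ be the right side of (\ref{eqn:PNab}). This is a measure with locally finite support in $[\lambda_1,\infty)$. The coefficients of $f_\alpha$ are $a_n/(1-\alpha)$. Hence, for $c>0$ large enough, $g$ has no zeros or poles in $x\geq c$, and
\begin{equation}\label{eqn:mu}
\int e^{-c\ell}\,d|\mu|(\ell)<\infty,\qquad
\frac{g'(s)}{g(s)}=\int e^{-s\ell}\,d\mu(\ell)\quad(x\geq c).
\end{equation}
We fix a smooth non-increasing function $\theta=\theta(x)$, equal to $1$ for $x\leq c$ and to $0$ for $x\geq c+1$.

A \emph{test function} is a compactly supported function $\varphi:\RR_+\to\CC$ that is continuous or of bounded variation. We extend it by zero to $\RR$ and put
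$$
\Phi(s)=\int_0^\infty\varphi(t)e^{st}\,dt,\qquad
\la\mu,\varphi\ra=\int\frac{\varphi(\ell+)+\varphi(\ell-)}2\,d\mu(\ell).
$$
Thus (\ref{eqn:PNab}), paired with $\varphi$, is the identity $\sum n_\rho\Phi(\rho)=\la\mu,\varphi\ra$.

\begin{definition}
A kernel is a radial function $\chi\in C^2_c(\CC)$ with $\chi(0)=1$. We write $\chi_R(s)=\chi(s/R)$. The Newton-Cramer sums of $f$ are the finite sums
$$
W^R_{\alpha,\beta}(t)=\Big(\sum_\rho n_\rho\,\chi_R(\rho)\,e^{\rho t}\Big)\unit_{\RR_+}(t).
$$
The Riesz means of order $\kappa\geq0$ are the same sums formed with $\chi(s)=(1-|s|^2)^\kappa$ for $|s|<1$ and $\chi(s)=0$ for $|s|\geq1$.
\end{definition}

Let $[z,w]=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}\leq1$ be the chordal distance on $\hCC$, and set
$$
u_\alpha(s)=-\log\,[f(s),\alpha]\geq0,\qquad f^\#=\frac{|f'|}{1+|f|^2}\,.
$$
As distributions,
\begin{equation}\label{eqn:fmt}
\Delta u_\alpha=2(f^\#)^2-2\pi\nu_\alpha\,.
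\end{equation}
The function $u=u_\beta-u_\alpha$ differs from $\log|g|$ by a constant, and
\begin{equation}\label{eqn:green}
\sum_\rho n_\rho\,\Xi(\rho)=\frac1{2\pi}\int u\,\Delta\Xi,\qquad\Xi\in C_c^2(\CC).
\end{equation}

A set $E\subset\hCC$ is \emph{polar}, or of (outer) logarithmic capacity zero, if some superharmonic function on $\CC$, not identically $+\infty$, equals $+\infty$ on $E\cap\CC$. Polar sets have Hausdorff dimension zero and are preserved by M\"obius transformations. We refer to \cite{R} for potential theory.

\begin{lemma}\label{lem:polar}
Let $V\geq0$ be integrable on $\CC$. The set of $\alpha\in\hCC$ with $\int u_\alpha V=\infty$ is polar.
\end{lemma}

\begin{proof}
For each $s$, the function $\alpha\mapsto u_\alpha(s)-\frac12\log(1+|\alpha|^2)$ is superharmonic on $\CC$, and it is locally bounded below uniformly in $s$. So its integral against $V(s)$ is superharmonic or identically $+\infty$. The latter is excluded by Fubini's theorem, because the mean of $-\log[w,\alpha]$ over $\alpha\in\hCC$, for the spherical area, is finite and independent of $w$.
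\end{proof}

From now on we take
$$
V(s)=\frac1{(1+|s|)^2(1+|x|)}\,.
$$
This weight is integrable, since its integral in $y$ is $O((1+|x|)^{-2})$.

\begin{definition}
The exceptional set of $f$ is $E(f)=\{\alpha\in\hCC:\int u_\alpha V=\infty\}$.
\end{definition}

We always have $1\in E(f)$, because $u_1(s)\geq\lambda_1x-O(1)$ as $x\to+\infty$.

\section{Poisson-Newton formula}\label{sec:PN}

\begin{theorem}\label{thm:main}
Let $f$ be any meromorphic Dirichlet series. The set $E(f)$ is polar. For all $\alpha,\beta\notin E(f)$, every kernel $\chi$ and every test function $\varphi$ of bounded variation, we have
\begin{equation}\label{eqn:main}
\lim_{R\to\infty}\ \sum_\rho n_\rho\,\chi_R(\rho)\,\Phi(\rho)=\la\mu_{\alpha,\beta},\varphi\ra .
\end{equation}
In particular, $W^R_{\alpha,\beta}\to\mu_{\alpha,\beta}$ as distributions on $\RR$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:polar}. We apply (\ref{eqn:green}) to $\Xi=\theta\chi_R\Phi$, writing $\Delta=4\partial\bar\partial$ and
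$$
\bar\partial\Xi=\tfrac12\theta'\chi_R\Phi+\theta\,\Phi\,\bar\partial\chi_R\,.
$$
The first term is supported in the strip $c\leq x\leq c+1$, where $u$ is smooth and $2\partial u=g'/g$. Integrating it by parts, we get
\begin{equation}\label{eqn:split}
\la W^R_{\alpha,\beta},\varphi\ra=-\int_c^{c+1}\theta'(x)I_R(x)\,dx+\frac2\pi\int u\;\partial\big(\theta\,\Phi\,\bar\partial\chi_R\big),
\end{equation}
where
$$
I_R(x)=\frac1{2\pi}\int_\RR\Big(\chi_R\,\Phi\,\frac{g'}g\Big)(x+iy)\,dy\,.
$$
We have $s\Phi(s)=-\int e^{st}d\varphi(t)$ and $s\Phi'(s)=-\Phi(s)-\int te^{st}d\varphi(t)$, where $d\varphi$ includes the jump at $0$. For $x\leq c+1$ and $t$ in a bounded subset of $\RR_+$, we have $te^{xt}\leq C/(1+|x|)$. Therefore
\begin{equation}\label{eqn:Phi}
|\Phi(s)|\leq\frac C{1+|s|},\qquad|\Phi'(s)|\leq\frac C{(1+|s|)(1+|x|)}\qquad(x\leq c+1).
\end{equation}

Let $R\geq1$. The first and second derivatives of $\chi_R$ are $O(R^{-1})$ and $O(R^{-2})$, and they vanish unless $1+|s|\leq CR$. By (\ref{eqn:Phi}),
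$$
\big|\partial(\theta\,\Phi\,\bar\partial\chi_R)\big|\leq C\,\frac{1+|s|}R\,V(s)\,\unit_{\{1+|s|\leq CR\}}\,.
$$
Since $|u|V\leq(u_\alpha+u_\beta)V$ is integrable, the last term of (\ref{eqn:split}) tends to $0$ by dominated convergence.

In $I_R(x)$ we replace $\chi_R(x+iy)$ by $\chi_R(iy)$. As $g'/g$ is bounded in the strip, (\ref{eqn:Phi}) shows that the error is $O(R^{-1}\log(2R))$. Let
$$
k(t)=\frac1{2\pi}\int_\RR\chi(iy)e^{iyt}\,dy\,.
$$
This function is even, it is $O((1+t^2)^{-1})$, and its integral is $1$. By (\ref{eqn:mu}), uniformly for $c\leq x\leq c+1$,
$$
I_R(x)=\int\left(\int_\RR\varphi(t)\,e^{x(t-\ell)}\,Rk(R(t-\ell))\,dt\right)d\mu(\ell)+o(1).
$$
The inner integral is $O(e^{-c\ell})$, uniformly in $R$ and $x$, and it tends to $\frac12(\varphi(\ell+)+\varphi(\ell-))$. Hence $I_R(x)\to\la\mu,\varphi\ra$ boundedly. Since $\int\theta'\,dx=-1$, this proves (\ref{eqn:main}). For the last statement, take for $\varphi$ the restriction to $\RR_+$ of a function in $C_c^\infty(\RR)$.
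\end{proof}

The theorem covers Riesz means of order $\kappa>2$. We can lower the order at the price of a larger exceptional set.

\begin{proposition}\label{prop:riesz}
There is a set $E^*(f)$ of Hausdorff dimension zero such that (\ref{eqn:main}) holds for the Riesz means of every order $\kappa>1$, whenever $\alpha,\beta\notin E^*(f)$.
\end{proposition}

\begin{proof}
Let $E^*(f)$ be the union of the Borel sets $E_q=\{\alpha:\int u_\alpha^qV=\infty\}$, for $q=1,2,\dots$ Suppose that some $E_q$ has positive dimension. By Frostman's lemma it carries a probability measure $\omega$ that gives mass $O(r^\epsilon)$ to discs of radius $r$, for some $\epsilon>0$. Then $\int|\log[w,\alpha]|^q\,d\omega(\alpha)$ is bounded in $w$, and Fubini's theorem gives a contradiction. So $E^*(f)$ has dimension zero.

For $\kappa>1$ the function $\chi$ is $C^1$, and its second derivatives are in $L^p$, where $p=q/(q-1)$ and $q$ is a large integer. As $u\in L^q_{\rm loc}$, formulas (\ref{eqn:green}) and (\ref{eqn:split}) remain valid by regularization. The only estimate that changes is that of $\int|u\,\theta\,\Phi\,\Delta\chi_R|$ over $R/2\leq|s|\leq R$. Since $V\geq(1+R)^{-3}$ there, H\"older's inequality bounds this integral by
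$$
CR^{-3}R^{2/p}\Big(R^3\int|u|^qV\Big)^{1/q}=O(R^{-1/p}).
$$
So it tends to $0$, as required.
\end{proof}

\section{Exceptional values}\label{sec:exceptional}

We now show that neither the size of the exceptional set in Theorem \ref{thm:main} nor the range of $\kappa$ in Proposition \ref{prop:riesz} can be improved. Both examples have the form
\begin{equation}\label{eqn:G}
f(s)=1+\frac1{G(e^{-s})},\qquad G(z)=z+\frac1z+\sum_{k\geq1}H_k(z),
\end{equation}
with rational functions $H_k$. We write $G_k=z+1/z+H_1+\dots+H_k$.

Let $D_1,D_2,\dots$ be disjoint closed Jordan regions in $\CC^*$ that tend to infinity. At step $k$, knowing $G_{k-1}$, we choose finitely many disjoint compact sets $L_{k,j}$ in the interior of $D_k$, numbers $w_{k,j}\in\CC$, and a tolerance $\eta_k\in(0,1]$. By Runge's theorem there is a rational function $H_k$ that approximates $0$ on $\hCC\setminus\operatorname{int}D_k$, and $w_{k,j}-G_{k-1}$ on each $L_{k,j}$, within $2^{-k}\min(\eta_1,\dots,\eta_k)$. Then $G$ is meromorphic on $\CC$ with a simple pole at $0$. So $f$ is a meromorphic Dirichlet series with integer frequencies, and
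\begin{equation}\label{eqn:runge}
|G-w_{k,j}|\leq\eta_k\ \text{ on }L_{k,j},\qquad
|G-G_{k-1}|\leq\eta_k\ \text{ outside }\bigcup_{l\geq k}D_l\,.
\end{equation}
The values $\alpha,\beta$ of $f$ correspond to the finite values $A=1/(\alpha-1)$, $B=1/(\beta-1)$ of $G$. We put $v_A=-\log[G,A]\geq0$. Formula (\ref{eqn:green}) holds with $(v_B-v_A)(e^{-s})$ in place of $u$.

We recall a standard estimate. If $p\geq1$ is superharmonic near the support of a real function $\zeta\in C_c^\infty(\CC)$, then
\begin{equation}\label{eqn:cacc}
\int\zeta^2|\nabla\log p|^2\leq4\int|\nabla\zeta|^2 .
\end{equation}
For smooth $p$, multiply $|\nabla\log p|^2\leq-\Delta\log p$ by $\zeta^2$ and integrate by parts. The general case follows by regularization.

\begin{lemma}\label{lem:cover}
Let $E\subset\CC$ be polar and let $(M_k)$ be any sequence of positive numbers. There are monic polynomials $P_k$, of degrees $N_k\geq1$, such that each $A\in E$ satisfies $|P_k(A)|\leq e^{-M_kN_k}$ for infinitely many $k$.
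\end{lemma}

\begin{proof}
We split $E$ into countably many small pieces, and $\NN$ into infinitely many infinite sets. After a translation, this reduces us to the case $E\subset\{|z|<1/4\}$. Let $p$ be superharmonic, with $p=+\infty$ on $E$ and $p\geq1$ on the unit disc. Let $\zeta\geq0$ be smooth, supported in $|z|<1/2$ and equal to $1$ on $|z|\leq1/4$.

By (\ref{eqn:cacc}), the function $\zeta\log p$ has finite Dirichlet integral, so its regularizations converge in the Dirichlet norm. They tend to $+\infty$ at each point of $E$, by lower semicontinuity. We select a sequence $(h_k)$ of them, supported in the unit disc, such that
$$
4^k\int|\nabla(h_{k+1}-h_k)|^2<\frac{2\pi}{M_k+\log2}\,.
$$
Each point of $E$ lies in infinitely many of the compact sets $K_k=\{h_{k+1}-h_k\geq2^{-k}\}$.

If a smooth function $h$ has compact support in the unit disc and $h\geq1$ on a compact set $K$ of positive capacity, then $\int|\nabla h|^2\geq2\pi/\log(2/\capa K)$. To see this, pair $h$ with the equilibrium measure of $K$, and use the Cauchy-Schwarz inequality and the bound $\log(2/|z-w|)$ for the Green function of the disc. It follows that $\capa K_k<e^{-M_k}$. The capacity of a compact set equals its Chebyshev constant \cite[Section 5.5]{R}, so there is a monic polynomial with $|P_k|\leq e^{-M_kN_k}$ on $K_k$.
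\end{proof}

\begin{theorem}\label{thm:polar}
Let $E\subset\hCC\setminus\{1\}$ be any polar set, let $\chi$ be a kernel, and let $\varphi\in C_c^\infty(\RR_+^*)$ be non-zero. There is a meromorphic Dirichlet series $f$ such that
$$
\limsup_{R\to\infty}|\la W^R_{\alpha,\beta},\varphi\ra|=\infty
$$
for all $\alpha\in E$ and all $\beta\notin E(f)$. In particular, $E\subset E(f)$.
\end{theorem}

\begin{proof}
After rescaling, we may assume that the smallest closed disc containing $\supp\chi$ is the unit disc. Define $\Xi^R\in C_c^2(\CC^*)$ by
$$
\Xi^R(z)=\sum_{e^{-s}=z}\chi_R(s)\Phi(s).
$$
For $f$ of the form (\ref{eqn:G}), formula (\ref{eqn:green}) in the variable $z$ gives
\begin{equation}\label{eqn:zplane}
\la W^R_{\alpha,\beta},\varphi\ra=\frac1{2\pi}\int(v_B-v_A)\,\Delta\Xi^R .
\end{equation}

We need two facts about $\Xi^R$. First, $\Delta\Xi^R\to0$ uniformly on compact subsets of $\CC^*$. Indeed, $\Delta(\chi_R\Phi)=O((|\Phi|+|\Phi'|)/R)$, and $\Phi,\Phi'$ decay rapidly in vertical strips.

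Second, for fixed $r>0$ and all large $R$, the function $\Delta\Xi^R$ does not vanish identically on $|z|>r$. Otherwise $\Xi^R$ would vanish there too, being harmonic with bounded support. But there are points $s$ arbitrarily close to $-R$ with $\chi_R(s)\Phi(s)\neq0$, and their translates by non-zero multiples of $2\pi i$ lie outside $\supp\chi_R$. At such points $\Xi^R(e^{-s})\neq0$.

Using these facts we choose inductively radii $R_k\to\infty$, disjoint closed discs $D_k\subset\CC^*$ tending to infinity, numbers $\gamma_k>0$ and unimodular constants $\omega_k$, such that $\Xi_k=\Xi^{R_k}$ satisfies
\begin{equation}\label{eqn:discs}
\begin{aligned}
|\Delta\Xi_k|&\leq2^{-k}\gamma_j&&\text{on }D_j\text{ for }j<k,\\
\Re(\omega_k\Delta\Xi_k)&\geq\gamma_k&&\text{on }D_k,\\
\Xi_k&=0&&\text{near }D_j\text{ for }j>k.
\end{aligned}
\end{equation}
Choose an increasing sequence $C_k\geq1+k^2(\|\Delta\Xi_k\|_1+\|\Delta\Xi_k\|_\infty)$. Put $M_k=1+2kC_k/(\gamma_k|D_k|)$, where $|D_k|$ is the area of $D_k$. All these choices are made before $G$ is constructed.

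Apply Lemma \ref{lem:cover} to the set $E'=\{1/(\alpha-1):\alpha\in E\}$, and let $w_{k,1},\dots,w_{k,N_k}$ be the roots of $P_k$. By compactness, there is $\eta_k\in(0,1]$ such that
$$
|P_k(A)|\leq e^{-M_kN_k}\quad\Longrightarrow\quad\prod_j\big(|A-w_{k,j}|+\eta_k\big)\leq e^{-(M_k-1)N_k}.
$$
Take for the $L_{k,j}$ disjoint closed rectangles in the interior of $D_k$, each of area $|D_k|/(2N_k)$, and construct $G$ as above.

Fix $A\in E'$, and let $X_k=\gamma_k\int_{D_k}v_A<\infty$. We have $v_A\geq\max(0,-\log|G-A|)$. By (\ref{eqn:runge}), for infinitely many $k$,
$$
X_k\geq\tfrac12\gamma_k|D_k|(M_k-1)=kC_k\,.
$$
Hence there are infinitely many $k$ at which $X_k/C_k$ exceeds all its previous values. Along these indices $X_k/C_k\to\infty$, and $X_j\leq X_k$ for $j<k$.

Outside $\bigcup D_j$ we have $|G(z)|\geq|z|-2$ for $|z|\geq1$, so $v_A$ is bounded there for large $|z|$. As $v_A$ is locally integrable, this region contributes $O(C_k)$ to $\int v_A\Delta\Xi_k$, with a constant depending on $A$. By (\ref{eqn:discs}), along the selected indices,
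$$
\Re\Big(\omega_k\int v_A\,\Delta\Xi_k\Big)\geq X_k-2^{-k}\sum_{j<k}X_j-O(C_k)\geq\tfrac12X_k-O(C_k).
$$

On the other hand, $\sum_kC_k^{-1}\int v_B|\Delta\Xi_k|$ has finite spherical mean with respect to $B$. So there is $\beta_0\notin E(f)$ such that $B_0=1/(\beta_0-1)$ satisfies $\int v_{B_0}|\Delta\Xi_k|=O(C_k)$. By (\ref{eqn:zplane}), the sequence $\la W^{R_k}_{\alpha,\beta_0},\varphi\ra$ is unbounded for every $\alpha\in E$. For any other $\beta\notin E(f)$, write $W^R_{\alpha,\beta}=W^R_{\alpha,\beta_0}+W^R_{\beta_0,\beta}$ and apply Theorem \ref{thm:main} to the last term.
\end{proof}

\begin{theorem}\label{thm:riesz}
Let $\varphi\in C_c^\infty(\RR_+^*)$ be non-zero. There is a meromorphic Dirichlet series $f$ such that, for every $\alpha\neq1$ and almost every $\beta$, the Riesz means $\la W^R_{\alpha,\beta},\varphi\ra$ of every order $\kappa\in[0,1]$ are unbounded as $R\to\infty$.
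\end{theorem}

\begin{proof}
For $\kappa<1$, the integral $\int_a^1(v-a)^\kappa(1-v)^{-\kappa}dv$ is a constant multiple of $1-a$. So the means of order $1$ are averages of means of order $\kappa$, and it is enough to treat $\kappa=1$. In this case $\Delta(\chi_R\Phi)$ is the measure
$$
\sigma_R=\frac2R\,\Phi\,|ds|\big|_{\{|s|=R\}}-\frac4{R^2}\,(\Phi+s\Phi')\,\unit_{\{|s|<R\}}\,dx\,dy\,.
$$
For $f$ as in (\ref{eqn:G}), put $I_A(R)=\int v_A(e^{-s})\,d\sigma_R(s)$. Green's formula gives $2\pi\la W^R_{\alpha,\beta},\varphi\ra=I_B(R)-I_A(R)$.

Choose $R_k\in[10k,10k+1]$ with $\Phi(-R_k)\neq0$. Let $T_k\geq1$ bound the total variation of $\sigma_R$ for $|R-R_k|\leq1$. For small $d_k>0$, consider the box
$$
Q_k=\{-re^{i\vartheta}:\ |r-R_k|\leq d_k,\ |\vartheta|\leq d_k\},
$$
and let $Q_k'$ be the same box with $d_k/2$ in place of $d_k$. We take $d_k<1/2$ so small that $Q_k$ has diameter less than $1$, and that its translates by non-zero multiples of $2\pi i$ miss the disc $|s|<R_k+2d_k$.

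For $|R-R_k|\leq d_k$, let $J_A(R)$ be the integral of $v_A(e^{-s})\,|ds|$ over the arc $Q_k\cap\{|s|=R\}$. Let $J_A^*$ be its supremum over these $R$. It is finite, since $v_A$ has only logarithmic singularities. The area integral of $v_A(e^{-s})$ over $Q_k$ is at most $2d_kJ_A^*$, and $\Phi$ is close to $\Phi(-R_k)$ on $Q_k$. So if $d_k$ is small enough, there is $\gamma_k>0$, independent of $G$ and $A$, such that
\begin{equation}\label{eqn:arc}
J_A(R)\geq\tfrac12J_A^*\quad\Longrightarrow\quad\Big|\int_{Q_k}v_A(e^{-s})\,d\sigma_R\Big|\geq\gamma_kJ_A^*\,.
\end{equation}

We construct $G$ with $D_k=\exp(-Q_k')$. Suppose that $G_{k-1}$ is known. By (\ref{eqn:runge}), we shall have $|G-G_{k-1}|(e^{-s})\leq\eta_k$ on the open set $\{|s|<R_k+2d_k\}\setminus Q_k'$. This set contains the compact set $K=\{|s|\leq R_k+d_k\}\setminus\operatorname{int}Q_k$. As $G_{k-1}$ is not constant, Hurwitz's theorem and the compactness of $K\times\hCC$ give an integer $N$ with the following property. If $\eta_k$ is small enough, then for every $A$ there are points $s_1,\dots,s_N$ with
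$$
v_A(e^{-s})\leq N+\sum_{i=1}^N\log^+\frac1{|s-s_i|}\qquad(s\in K).
$$
Hence $\int_Kv_A(e^{-s})\,d|\sigma_R|\leq C_k$ for all $A$ and all $|R-R_k|\leq d_k$, where $C_k$ is independent of the choices still to be made.

Choose $M$ with $\gamma_kd_k(M-1)\geq C_k+k^3T_k$. Choose finitely many $w_{k,j}\in\CC$ such that each point of $\hCC$ is within chordal distance $e^{-M}$ of one of them. Let $L_{k,j}$ be the image under $e^{-s}$ of the arc $\{-r_je^{i\vartheta}:|\vartheta|\leq d_k/4\}$, where the $r_j$ are distinct and $|r_j-R_k|<d_k/2$. These arcs have length at least $d_k$. Take $\eta_k\leq e^{-M}$ small enough for the previous paragraph. This completes step $k$.

By (\ref{eqn:runge}) we have $J_A^*\geq d_k(M-1)$ for every $A$. By (\ref{eqn:arc}), there is a radius $R_k(A)$ within $d_k$ of $R_k$ with $|I_A(R_k(A))|\geq k^3T_k$. For fixed $A$, the sum $\sum_k|I_B(R_k(A))|/(k^2T_k)$ has finite spherical mean with respect to $B$. So $I_B(R_k(A))=O(k^2T_k)$ for almost every $B$, and the theorem follows.
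\end{proof}

\section{Absolute convergence}\label{sec:absolute}

Let $\Gamma\subset\hCC$ be a set of three values. Sums over $f(\rho)\in\Gamma$ are taken without multiplicity. Let $\varrho(s)|ds|$ be the pull-back by $f$ of the Poincar\'e metric of curvature $-1$ on $\hCC\setminus\Gamma$.

As $x\to+\infty$ we have $f(s)-1\sim a_1e^{-\lambda_1s}$ and $f'(s)\sim-\lambda_1a_1e^{-\lambda_1s}$, uniformly in $y$. So we may increase $c$ in such a way that $f$ omits $\Gamma$ in $x\geq c$, and that $u_\alpha$, $u_\beta$ and $\log\varrho$ are bounded on the strip $c\leq x\leq c+1$.

\begin{lemma}\label{lem:smt}
Let $w\in C_c^2(\CC)$ be non-negative, supported in $x\leq c+1$ and subharmonic in $x<c$. Then, with $C$ independent of $w$,
$$
\int w\,d\nu_\alpha+\int_{x<c}u_\alpha\,\Delta w\leq
C\bigg(\sum_{f(\rho)\in\Gamma}w(\rho)+\int_{x<c,\ w>0}\frac{(\Delta w)^{5/4}}{w^{1/4}}+\int_{x\geq c}|\Delta w|\bigg).
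$$
\end{lemma}

\begin{proof}
By (\ref{eqn:fmt}), the left side is at most $2\int w(f^\#)^2+C\int_{x\geq c}|\Delta w|$. The Poincar\'e metric dominates a multiple of the spherical metric, so $f^\#\leq C\varrho$. It remains to estimate $\int w\varrho^2$.

We have $\Delta\log\varrho=\varrho^2$ away from $f^{-1}(\Gamma)$ and the critical points of $f$. At a critical point outside $f^{-1}(\Gamma)$, the function $\log\varrho$ is subharmonic. Near $\rho\in f^{-1}(\Gamma)$, the function $\log\varrho+\log|s-\rho|$ is bounded above, so it extends subharmonically. Hence $\varrho^2$ is locally integrable and $\Delta\log\varrho\geq\varrho^2-2\pi\sum_{f(\rho)\in\Gamma}\delta_\rho$. This gives
$$
\int w\varrho^2\leq2\pi\sum_{f(\rho)\in\Gamma}w(\rho)+\int_{x<c}\log\varrho\ \Delta w+C\int_{x\geq c}|\Delta w|\,.
$$
On $\{w=0\}$ we have $\Delta w=0$ almost everywhere. Where $w>0$ and $x<c$, Young's inequality gives
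$$
\log\varrho\ \Delta w\leq\tfrac52\,(w\varrho^2)^{1/5}\,w^{-1/5}\Delta w\leq\tfrac12w\varrho^2+2w^{-1/4}(\Delta w)^{5/4}.
$$
The term $\frac12\int w\varrho^2$ is absorbed by the left side.
\end{proof}

We build weights with the $C^2$ function $F$ defined by $F(v)=0$ for $v\leq1$ and $F(v)=v(1-1/v)^3$ for $v\geq1$. It is non-decreasing and convex, and for $v\geq1$ it satisfies
\begin{equation}\label{eqn:F}
F(v)\leq v,\qquad F'(v)+vF''(v)\leq6(1-1/v).
\end{equation}
Also $F(2)=1/4$ and $F'(2)=1/2$. A first consequence is that, for a smooth test function, absolute convergence holds either for all values or for at most two.

\begin{proposition}\label{prop:borel}
Let $\varphi\in C_c^\infty(\RR_+^*)$. If $\sum_{f(\rho)\in\Gamma}|\Phi(\rho)|<\infty$ for some set $\Gamma$ of three values, then $\int|\Phi|\,d\nu_\alpha<\infty$ for every $\alpha\neq1$.
\end{proposition}

\begin{proof}
We may assume $\varphi\neq0$. The functions $\Phi$ and $\Phi'$ decay faster than any power of $|s|$ in each left half plane. Apply Lemma \ref{lem:smt} to $w=\epsilon\,\theta\,F(v)$, where $v=|\Phi|/\epsilon$. We have $w\leq|\Phi|$ and
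$$
\epsilon\,\Delta F(v)=\big(F'(v)+vF''(v)\big)\,|\Phi'|^2/|\Phi|\,.
$$
By (\ref{eqn:F}), both integrands on the right side of the lemma are bounded by a constant multiple of $|\Phi|+|\Phi'|+|\Phi'|^2|\Phi|^{-3/2}$, uniformly in $\epsilon$. The last term equals $4\Delta|\Phi|^{1/2}$. Its integral over a disc of radius $1$ is at most a constant times the integral of $|\Phi|^{1/2}$ over the concentric disc of radius $2$, so it is integrable on $x\leq c+1$. We conclude by letting $\epsilon\to0$ and using Fatou's lemma.
\end{proof}

Now let $\psi\neq0$ be a continuous test function, with transform $\Psi(s)=\int_0^\infty\psi(t)e^{st}dt$. Put
$$
\tau=\min\supp\psi,\qquad\Psi_0(s)=e^{-\tau s}\Psi(s),\qquad
N_\psi(r,\Gamma)=\sum_{f(\rho)\in\Gamma,\ |\rho|\leq r}|\Psi(\rho)|\,.
$$
The function $\Psi_0$ is of exponential type and bounded in left half planes. By the Paley-Wiener theorem its indicator vanishes in the direction of the negative real axis. The asymptotic formula for functions of Cartwright class \cite[Lectures 15 and 16]{L} then states that $\log|\Psi_0(s)|=o(|s|)$ as $s\to\infty$ in $x\leq c+1$, outside a family of discs whose centers $z_j$ and radii $r_j$ satisfy $\sum r_j/|z_j|<\infty$. In particular, for each $\epsilon>0$ and all large $r$,
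\begin{equation}\label{eqn:cartwright}
|\Psi_0(s)|\geq e^{-\epsilon r}\qquad(|s|\leq r,\ x\leq c+1)
\end{equation}
outside a union of discs whose radii add up to at most $\epsilon r$.

Let $0<\eta\leq1/16$, put $\eta'=\eta+4\eta^2$, and consider the harmonic function
$$
q(s)=\Re(s+s^2/r)=x+(x^2-y^2)/r\,.
$$
If $0\leq\xi\leq1/2$ and $\xi(1-\xi)\leq\eta$, then $\xi\leq2\eta$, and hence $\xi\leq\eta'$. Taking $\xi=-x/r$, we find that for large $r$,
\begin{equation}\label{eqn:geom}
-r/2\leq x\leq c+1,\quad q\geq-\eta r\quad\Longrightarrow\quad x\geq-\eta'r,\quad|y|\leq r/3 .
\end{equation}
Such points satisfy $|s|\leq r/2$. For $0<m\leq\eta r$, let $\gamma_m$ be the arc of hyperbola $\{q=-m,\ -r/2<x\leq c\}$. It joins two points of the line $x=c$.

\begin{lemma}\label{lem:contour}
Let $0<\delta\leq1/4$. If $r$ is large enough and $N_\psi(r,\Gamma)\leq e^{\delta r}$, then there is $m\in[(\eta-2\eta^2)r,(\eta-\eta^2)r]$ such that
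$$
\int_{\gamma_m}\Big|\frac{g'}g\Big|\,|ds|\leq e^{(\tau\eta'+4\delta)r}.
$$
\end{lemma}

\begin{proof}
All constants in this proof are independent of $r$. On the rectangle $-r/2\leq x\leq c+1$, $|y|\leq r/2$, which lies in the disc $|s|<r$, define
$$
v=|\Psi_0|\exp\big(\delta(q+\eta r)+|s|^2/r^2-1\big),\qquad w=\theta\,F(v/C_0),
$$
where $C_0\geq1$ bounds $|\Psi_0|$ and $|\Psi_0'|$ on $x\leq c+1$. Put $\tilde v=v/C_0$. If $\tilde v\geq1$ then $q\geq-\eta r$. So, by (\ref{eqn:geom}), $w$ extends by zero to a function in $C_c^2(\CC)$ supported in $x\geq-\eta'r$. Away from the zeros of $\Psi_0$ we have $\Delta\log\tilde v=4/r^2$, whence
\begin{equation}\label{eqn:lapl}
\Delta F(\tilde v)=\big(F'(\tilde v)+\tilde vF''(\tilde v)\big)\frac{|\nabla\tilde v|^2}{\tilde v}+\frac{4\tilde vF'(\tilde v)}{r^2}\geq0\,.
\end{equation}
Thus Lemma \ref{lem:smt} applies to $w$.

On the rectangle we have $q\leq c+2$ and $|\nabla q|\leq3$, so $\tilde v$ and $|\nabla\tilde v|$ are $O(e^{\delta r})$. By (\ref{eqn:F}) and (\ref{eqn:lapl}), both integrands on the right side of Lemma \ref{lem:smt} are $O(e^{5\delta r/2})$. Moreover $w\leq Ce^{(\delta+\tau\eta')r}|\Psi|$. So that right side is $O(e^{(\tau\eta'+3\delta)r})$.

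Let $U$ be the part of the rectangle where $\tilde v\geq2$ and $x<c$. On $U$ we have $w\geq1/4$ and $\Delta w\geq4/r^2$. Applying Lemma \ref{lem:smt} to both $\alpha$ and $\beta$, we obtain
\begin{equation}\label{eqn:U}
|\Delta u|(U)+\int_U|u|\leq Cr^2e^{(\tau\eta'+3\delta)r}.
\end{equation}
We add to $U$ the part of the rectangle where $x\geq c$. Then (\ref{eqn:U}) remains true, because $u$ is harmonic and bounded there.

Use (\ref{eqn:cartwright}) with $\epsilon=\delta\eta^2/2$. Let $\mathcal M$ be the set of $m\in[(\eta-2\eta^2)r,(\eta-\eta^2)r]$ for which $\gamma_m$ misses the exceptional discs. Since $|\nabla q|\leq2$ on $|s|\leq r/2$, the measure of $\mathcal M$ is at least $\eta^2r-4\epsilon r\geq1$. Put
$$
Y=\bigcup_{m\in\mathcal M}\gamma_m,\qquad d=\frac{e^{-\epsilon r}}{2C_0}\,.
$$
Within distance $d$ of $Y$ we have $|\Psi_0|\geq\frac12e^{-\epsilon r}$ and $q+\eta r\geq\eta^2r-2$, hence $\tilde v\geq2$ for large $r$. So every disc $D$ of radius $d$ centered on $Y$ lies in $U$.

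Let $D'$ be the concentric disc of radius $d/2$. Writing $u$ on $D$ as a Green potential plus a harmonic function, we get
$$
\int_{D'}|\nabla u|\leq C\Big(d\,|\Delta u|(D)+\frac1d\int_D|u|\Big).
$$
We can cover $Y$ by $O(r^2d^{-2})$ such discs $D'$, and $|\nabla u|=|g'/g|$. By the coarea formula and (\ref{eqn:U}),
$$
\int_{\mathcal M}\Big(\int_{\gamma_m}\Big|\frac{g'}g\Big|\,|ds|\Big)dm=\int_Y|\nabla q|\,|\nabla u|\leq Cr^4d^{-3}e^{(\tau\eta'+3\delta)r}.
$$
Since $3\epsilon<\delta$, the lemma follows.
\end{proof}

We can now show that a failure of the formula forces exponential divergence at any three values.

\begin{theorem}\label{thm:dichotomy}
Let $\varphi$ be a continuous test function and let $\alpha,\beta\neq1$. Suppose that
\begin{equation}\label{eqn:fail}
\sum_\rho|n_\rho\Phi(\rho)|<\infty\qquad\text{and}\qquad\sum_\rho n_\rho\Phi(\rho)\neq\la\mu_{\alpha,\beta},\varphi\ra .
\end{equation}
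Let $\psi\neq0$ be a continuous test function with $\min\supp\psi\leq\min\supp\varphi$. Then there is $\delta>0$ such that, for every set $\Gamma$ of three values, $N_\psi(r,\Gamma)>e^{\delta r}$ for all large $r$.
\end{theorem}

\begin{proof}
Both sides of the equation
\begin{equation}\label{eqn:shift}
\sum_\rho n_\rho\Phi(\rho)e^{t\rho}=\int\varphi(\ell-t)\,d\mu(\ell)
\end{equation}
are continuous in $t\in[0,\lambda_1)$. By (\ref{eqn:fail}), we can fix $0<t<\min(1,\lambda_1)$ for which (\ref{eqn:shift}) is false. Let $\tau=\min\supp\psi$. Choose $0<\eta\leq1/16$ with $(6\tau+2t)\eta\leq t/2$, and put $\delta=t\eta/10$. Then
\begin{equation}\label{eqn:gain}
(\tau+t)(\eta-2\eta^2)-\tau\eta'=t\eta-(6\tau+2t)\eta^2\geq5\delta .
\end{equation}

Suppose that, for some $\Gamma$, we have $N_\psi(r,\Gamma)\leq e^{\delta r}$ along a sequence $r\to\infty$. For these $r$, take $m$ from Lemma \ref{lem:contour}. The arc $\gamma_m$ contains no zero or pole of $g$, because the integral in that lemma is finite. Set
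$$
\epsilon=\frac{\tau+t}r,\qquad\Theta_r(s)=\Phi(s)\,e^{ts+\epsilon s^2}.
$$
We apply the residue theorem to $\Theta_r\,g'/g$ on the region $\Omega_r$ bounded by $\gamma_m$ and the line $x=c$.

For $x\leq c$ we have $|\Phi|\leq Ce^{\tau x}$, and so $|\Theta_r|\leq Ce^{(\tau+t)q}$. By (\ref{eqn:gain}), the integral over $\gamma_m$ is $O(e^{-\delta r})$. The endpoints of $\gamma_m$ satisfy $y^2\geq mr\geq\eta r^2/2$. So the integral over the part of the line $x=c$ beyond them also tends to $0$. Thus
\begin{equation}\label{eqn:residue}
\sum_{\rho\in\Omega_r}n_\rho\Theta_r(\rho)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Theta_r(s)\frac{g'(s)}{g(s)}\,ds+o(1).
\end{equation}

In $\Omega_r$ we have $-2\eta r\leq x\leq c$. Since $2\eta(\tau+t)\leq t$, the factor $e^{ts+\epsilon s^2}$ is bounded there, uniformly in $r$. Each $\rho$ lies in $\Omega_r$ for large $r$. By dominated convergence, the left side of (\ref{eqn:residue}) tends to the left side of (\ref{eqn:shift}).

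By (\ref{eqn:mu}), the main term on the right side of (\ref{eqn:residue}) equals
$$
\int\left(\frac1{\sqrt{4\pi\epsilon}}\int_\RR\varphi(\ell-t+z)\,e^{-z^2/4\epsilon}\,dz\right)d\mu(\ell).
$$
As $|\varphi(z)|\leq Ce^{-cz}$ on $\RR$, the expression in parentheses is $O(e^{-c\ell})$ uniformly in $r$. It tends to $\varphi(\ell-t)$, because $\ell-t>0$ on $\supp\mu$. Therefore (\ref{eqn:shift}) holds, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:picard}
Let $f$ be any meromorphic Dirichlet series. For all pairs $\{\alpha,\beta\}\subset\hCC\setminus\{1\}$, with at most one exception, we have
$$
\sum_{f(\rho)=\alpha}\Phi(\rho)-\sum_{f(\rho)=\beta}\Phi(\rho)=\la\mu_{\alpha,\beta},\varphi\ra
$$
for every continuous test function $\varphi$ such that both series, taken with multiplicities, converge absolutely. There is no exceptional pair if the Nevanlinna characteristic satisfies
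\begin{equation}\label{eqn:T}
\liminf_{r\to\infty}\frac{\log T(r,f)}r=0\,.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that (\ref{eqn:fail}) holds for $(\alpha_1,\beta_1,\varphi_1)$ and for $(\alpha_2,\beta_2,\varphi_2)$, with $\{\alpha_1,\beta_1\}\neq\{\alpha_2,\beta_2\}$. Necessarily $\alpha_i\neq\beta_i$ and $\varphi_i\neq0$. Let $\tau_i=\min\supp\varphi_i$, and assume $\tau_1\leq\tau_2$. Consider the continuous test function
$$
\psi=\varphi_2*\varphi_1(\cdot+\tau_1),\qquad\Psi(s)=e^{-\tau_1s}\,\Phi_1(s)\,\Phi_2(s).
$$
By Titchmarsh's convolution theorem, $\min\supp\psi=\tau_2$. Both $e^{-\tau_1s}\Phi_1$ and $e^{-\tau_1s}\Phi_2$ are bounded in left half planes, so $|\Psi|\leq C\min(|\Phi_1|,|\Phi_2|)$ there. Let $\Gamma$ consist of three distinct values among $\alpha_1,\beta_1,\alpha_2,\beta_2$. Then $N_\psi(r,\Gamma)$ is bounded. This contradicts Theorem \ref{thm:dichotomy} applied to $(\alpha_2,\beta_2,\varphi_2)$.

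For the last statement, the first main theorem gives $N_\varphi(r,\Gamma)=O(T(er,f))$ for any $\Gamma$. So (\ref{eqn:fail}) and (\ref{eqn:T}) together contradict Theorem \ref{thm:dichotomy} with $\psi=\varphi$.
\end{proof}

\begin{remark}
These statements are sharp. For $f(s)=\exp(e^{-\lambda s})$ the pair $\{0,\infty\}$ is exceptional, and $\log T(r,f)\leq\lambda r+O(1)$, where $\lambda>0$ is as small as we please. Composing with a M\"obius transformation that fixes $1$, we can make any given pair exceptional.

The exponential rate in Theorem \ref{thm:dichotomy} cannot be improved either. Take $\lambda=1$, $0<\epsilon<1$, and a smooth $\varphi$ supported in $[1-\epsilon,2]$ with $\varphi(1)\neq0$. Then (\ref{eqn:fail}) holds for $(0,\infty)$. For $\gamma\neq0,\infty$, the $\gamma$-points are the solutions of $e^{-\rho}\in\log\gamma+2\pi i\ZZ$, and this gives $N_\varphi(r,\Gamma)=O(e^{\epsilon r})$ for every $\Gamma$.
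\end{remark}

\section{Basic applications}

\subsection{Finite order and the term at the origin}

Let $f$ be of finite order. Then (\ref{eqn:T}) holds, and $\sum n_\rho\Phi(\rho)$ converges absolutely for all $\varphi\in C_c^\infty(\RR_+^*)$. So Theorem \ref{thm:picard} gives (\ref{eqn:PN}) on $\RR_+^*$. The renormalized distribution $W_\sigma(f)$ of \cite{MPM} therefore differs from $\mu_{0,\infty}$ by a finite combination of derivatives of $\delta_0$. Its coefficients are read off from the Laplace transform, as in \cite[Section 3]{MPM}, and we recover \cite[Theorem 4.1]{MPM}.

By Theorem \ref{thm:main}, the sums $W^R_{\alpha,\beta}$ can produce a term at the origin only if $\alpha$ or $\beta$ is exceptional. This is what happens in the classical Poisson formula. For $f(s)=1-e^{-\lambda s}$ and $\alpha\neq1,\infty$, the integrals of $u_\alpha$ over discs of radius $1$ are bounded. On the other hand $u_\infty=\lambda|x|+O(1)$ for $x\leq0$. Hence $E(f)=\{1,\infty\}$, and Poisson summation gives $W^R_{0,\infty}\to\frac\lambda2\delta_0+\mu_{0,\infty}$.

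\subsection{Explicit formulas}

Taking $\varphi=\unit_{[0,T]}$ in Theorem \ref{thm:main}, we obtain a pointwise formula of Riemann-von Mangoldt type for every meromorphic Dirichlet series. For $\alpha,\beta\notin E(f)$ and all $T>0$,
$$
\lim_{R\to\infty}\sum_\rho n_\rho\,\chi_R(\rho)\,\frac{e^{\rho T}-1}\rho
=\mu_{\alpha,\beta}\big((0,T)\big)+\tfrac12\,\mu_{\alpha,\beta}\big(\{T\}\big),
$$
where the fraction is read as $T$ if $\rho=0$.

\subsection{Essential singularities}

Theorem \ref{thm:main} extends to series such as $\exp(\zeta(s)-1)$, which are not meromorphic on the whole plane. Let $S$ be a closed polar subset of a left half plane, and fix $s_0\notin S$. Put $\iota(s)=1/(s-s_0)$. By Evans' theorem \cite[Section 5.5]{R}, the compact polar set $\iota(S)\cup\{0\}$ carries a probability measure $\omega$ whose potential is infinite at each of its points. The function
$$
p(s)=-\int\log|\iota(s)-z|\,d\omega(z)
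$$
is superharmonic off $s_0$, harmonic off $S\cup\{s_0\}$, tends to $+\infty$ at $S$, and tends to $-\infty$ at $s_0$. Let $h$ be a smooth function on $\RR$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The functions $h_j=h(p/j)$, $j\geq1$, are smooth on $\CC$ and vanish near $S$.

\begin{proposition}
Suppose that the Dirichlet series $f$ extends meromorphically to $\CC\setminus S$. For all $\alpha,\beta$ outside a polar set, every kernel $\chi$ and every test function $\varphi$ of bounded variation,
$$
\lim_{R\to\infty}\ \lim_{j\to\infty}\ \sum_\rho n_\rho\,h_j(\rho)\,\chi_R(\rho)\,\Phi(\rho)=\la\mu_{\alpha,\beta},\varphi\ra .
$$
\end{proposition}

\begin{proof}
Let $V_1=|\nabla\log p|^2$ where $2\leq p<\infty$, and $V_1=0$ elsewhere. By (\ref{eqn:cacc}), $V_1$ is locally integrable. We have $|\nabla h_j|^2+|\Delta h_j|\leq CV_1$, and near each point outside $S$ we have $h_j=1$ for large $j$. Choose a positive continuous function $V_2$ such that $V_1V_2$ is integrable.

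The set $S$ has zero area, so Lemma \ref{lem:polar} applies to $f$ with the weight $V+V_1V_2$. For $\alpha,\beta$ outside the resulting polar set, $uV$ is integrable and $u(1+V_1)$ is locally integrable. For $\Xi\in C_c^2(\CC)$, dominated convergence gives
$$
\sum_\rho n_\rho\,h_j(\rho)\,\Xi(\rho)=\frac1{2\pi}\int u\,\Delta(h_j\Xi)\longrightarrow\frac1{2\pi}\int u\,\Delta\Xi\qquad(j\to\infty).
$$
With this in place of (\ref{eqn:green}), the proof of Theorem \ref{thm:main} applies without change.
\end{proof}

\end{document}
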